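\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amsthm}
\newtheorem*{theorem}{Theorem}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\DeclareMathOperator{\dv}{div}

\title{AdS$_3$ axion wormholes as global minima of the reduced Euclidean action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
The evidence that Euclidean axion wormholes are stable, in flat space and in AdS$_3$, comes from expanding the action to quadratic order. We prove a nonlinear statement in AdS$_3$. When the conformal factor is placed at a local maximum of the action, as the Gibbons--Hawking--Perry rotation requires, the symmetric wormhole is the unique global minimum at fixed flux. The competing configurations need not have any symmetry or be close to the wormhole. The result holds for every throat radius and every boundary genus, allows different moduli on the two boundaries, and for spheres and tori covers infinitely many bulk topologies. It implies that the full reduced quadratic action, with all metric modes retained, is positive apart from diffeomorphisms. We also show that the action is unbounded below if the conformal factor is only required to be stationary.
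}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:intro}

A gravitational path integral that sums over topologies can receive contributions from geometries joining two asymptotic regions. The simplest smooth examples are the axion wormholes of Giddings and Strominger \cite{GS} and their AdS counterparts \cite{GutperleSabra}. In AdS they conflict with factorization and cluster decomposition in the dual theory \cite{MaldacenaMaoz,AHOP}. They have also been used recently to bound the imaginary values that couplings can take \cite{MMM,DILY}. In each of these arguments, the wormhole sector of the path integral is estimated by the action of one highly symmetric solution. It is therefore important to know whether other configurations with the same flux have smaller action.

So far this question has been studied perturbatively. Negative modes were reported in \cite{HTVR}, but at fixed charge the asymptotically flat 4D wormhole was later found to have none \cite{LSS,Hertog24,MarolfMissoni}. Loveridge and Sun \cite{LS} considered AdS$_3$, where the axion is dual to a $U(1)$ gauge field. They constructed wormholes with spherical, toroidal and hyperbolic cross sections, and argued from the vector sector of the quadratic action that all of them are stable. More recently, integrals over symmetric families of constrained AdS$_3$ wormholes were analyzed in \cite{HKMW,HHHMW}, where the relevance of the saddle was found to depend on the boundary conditions. To our knowledge, no earlier result controls large inhomogeneous deformations of an axion wormhole.

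Any such result must deal with the conformal factor, which makes the Euclidean action unbounded below. Gibbons, Hawking and Perry \cite{GHP} proposed to integrate over it first, along an imaginary direction, and then to integrate over real conformal classes. Semiclassically the first step selects a conformal factor at which the action is a local maximum in the real directions. We call the value there the reduced action. For asymptotically Euclidean pure gravity, the positive action theorem of Schoen and Yau \cite{SY} states that flat space minimizes the reduced action. There are analogous theorems for one-ended asymptotically hyperbolic 3-manifolds \cite{DKM,KOP}.

In this paper we prove a sharp positive action theorem for AdS$_3$ axion wormholes: at fixed flux, the wormholes of \cite{LS} are the only global minima of the reduced action. This replaces stability at quadratic order by a bound on deformations of any size, including changes of the boundary moduli and of the bulk topology.

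The proof slices spacetime by a solution of the conformally invariant 3-Laplace equation. The idea of controlling scalar curvature by applying the Gauss--Bonnet theorem to the level sets of a harmonic function is due to Stern \cite{Stern}, and $p$-harmonic functions were used in this way in \cite{AMMO}. Trial conformal factors built from a foliation appear in work on the Yamabe invariant \cite{BrayNeves,MazurowskiYao}. The ingredients added here are the matching of this slicing to a two-boundary AdS geometry, and a sharp inequality for the gauge field. The latter is needed because the Maxwell term spoils the concavity of the action in the conformal factor.

The paper is organized as follows. Section~\ref{sec:solutions} defines the action and reviews the wormholes. Section~\ref{sec:stability} states and proves the theorem, and deduces stability at quadratic order. Section~\ref{sec:action} evaluates the minimum for each topology, and Section~\ref{sec:discussion} discusses the scope of the result. Two technical steps are carried out in the appendices.

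\section{Classical solutions}
\label{sec:solutions}

In this section we specify the configurations to be compared and collect the properties of the symmetric ones.

\subsection{Euclidean action}

The theory is that of \cite{LS},
\be
I=-\frac{1}{2\kappa}\int\Big(R+\frac{2}{l^2}\Big)+\frac{1}{4\alpha}\int F_{ab}F^{ab}+\text{boundary terms}.
\ee
Integrals are taken with the measure of $g$ unless another is shown. We set $l=1$ and work with
\be
S=2\kappa I,\qquad J=\sqrt{\kappa/\alpha}\,\star F .
\ee
The Bianchi identity $dF=0$ becomes $\dv J=0$.

Spacetime $M$ is the interior of a compact, connected, oriented 3-manifold $\overline M$ with two boundary components $\Sigma_\pm$, each of Euler characteristic $\chi$. These carry metrics $\gamma_\pm$ of constant Gauss curvature $k\in\{1,0,-1\}$ and equal area $V$, so that $kV=2\pi\chi$. The two metrics may have different moduli. By a \emph{configuration} we mean a smooth metric which near $\Sigma_\pm$ has the Fefferman--Graham form
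\be
\label{FG}
g=\frac{dx^2+\gamma_x}{x^2},\qquad \gamma_x=\gamma_\pm+O(x^2),
\ee
with $\gamma_x$ smooth up to $x=0$, together with a closed two-form $F$ that is smooth on $\overline M$. No field equation is assumed. We fix the flux $\int_{\Sigma_+}F=n$ and write the corresponding flux of $J$ as
\be
\label{flux}
\int_{\Sigma_+}\star J=\sqrt2\,qV,\qquad q=\frac nV\sqrt{\frac{\kappa}{2\alpha}} .
\ee
We take $q>0$, and also allow $q=0$ when $k=-1$.

The renormalized action is $S=S_g+\int|J|^2$, where
\be
\label{Sg}
S_g=\lim_{\delta\to0}\left[-\int_{x\ge\delta}(R+2)-2\oint_{x=\delta}(K-1)-4kV\log\delta\right]
\ee
and $K$ is the trace of the extrinsic curvature for the outward normal. The limit exists for every configuration, as shown in Appendix~\ref{app:boundary}.

\subsection{Spherical, torus and hyperbolic topologies}

All three cases belong to the family
\be
\label{family}
g=dt^2+a(t)^2\gamma,\qquad a^2=\tfrac12\,(p\cosh 2t-k),\qquad p=\sqrt{k^2+4\mu}.
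\ee
Here $\mu>0$ if $k=0$ or $1$, and $\mu>-1/4$ if $k=-1$. For any metric $\gamma$ on the cross section,
\be
\label{friedmann}
\dot a^2=a^2+k-\frac{\mu}{a^2},\qquad R=-6+\frac{R_\gamma-2k}{a^2}-\frac{2\mu}{a^4}.
\ee
The field equations are $R_{ab}=-2g_{ab}-J_aJ_b$ and $dJ=0$. They are solved by
\be
\label{wormhole}
R_\gamma=2k,\qquad \mu=q^2,\qquad J=\nabla\varphi,\qquad \dot\varphi=\frac{\sqrt2\,q}{a^2},
\ee
where $\gamma$ has area $V$. These are the wormholes of \cite{LS} in proper time, with throat radius $a(0)$ and axion $\varphi$.

The members with $\mu\ne q^2$ will serve as comparison geometries. Define
\be
H=\frac{2\dot a}{a},\qquad L(\mu)=\int_{-\infty}^\infty\frac{dt}{a},\qquad \Omega(\mu)=\int_{-\infty}^\infty\frac{dt}{a^2}.
\ee
Since $a$ increases with $\mu$, we have $L'<0$ and $\Omega'<0$. At the lower end of the range of $\mu$, the function $a$ tends to $\sinh|t|$, $0$ or $1/\sqrt2$ for $k=1,0,-1$ respectively, so $L\to\infty$. Also $L\to0$ as $\mu\to\infty$. Thus $L$ takes each positive value exactly once. An elementary integral gives
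\be
\label{vartheta}
q\,\Omega(q^2)=\vartheta(q)\equiv\frac\pi2+\arctan\frac{k}{2q},\qquad \vartheta'(q)=-\frac{2k}{k^2+4q^2},
\ee
with $\vartheta(0)=0$ for $k=-1$. Across the wormhole the axion changes by $\sqrt2\,\vartheta(q)<\sqrt2\,\pi$.

We need two more functions. The Fefferman--Graham coordinate of \eqref{family} at $|t|=T$ is $\delta=2e^{-T}/\sqrt p$. Using $\dot a^2+a^2+k=p\cosh2t+k-\mu/a^2$, we find
\begin{align}
\label{G}
G(\mu)&\equiv\lim_{T\to\infty}\left[4a(T)^2-2\int_{-T}^T(\dot a^2+a^2+k)\,dt-4k\log\delta\right]\nonumber\\
&=2\mu\Omega+2k\log\frac p4-2k .
\end{align}
Finally, let
\be
\label{S0}
S_0(q)\equiv V\big[G(q^2)+2q\vartheta(q)\big]=V\left[4q\,\vartheta(q)+k\log\frac{k^2+4q^2}{16}-2k\right].
\ee
This is the action of the wormhole, as we verify in Section~\ref{sec:action}. Differentiating with the help of \eqref{vartheta} gives
\be
\label{derivs}
S_0'(q)=4V\vartheta(q),\qquad G'(\mu)=-2\mu\,\Omega'(\mu).
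\ee
For $k=-1$ the second identity extends from $\mu>0$ to $\mu>-1/4$, because both sides are analytic there.

\section{Stability}
\label{sec:stability}

We now show that $S_0$ is a lower bound for the reduced action. After stating the result, we bound the gravitational action and then the action of the gauge field. This leaves a function of one variable to be minimized.

\subsection{The conformal mode and the main result}
\label{sec:statement}

Consider a rescaling $g\to u^4g$ with $u=1+O(x^2)$, and write $\rho=u^2$. The new scalar curvature is $u^{-5}(Ru-8\Delta u)$. The boundary terms generated in \eqref{Sg} vanish as $\delta\to0$, and
\be
\label{rescaled}
S[u^4g,F]=S_g[g]-D[u]+\int\frac{|J|^2}{\rho},
\ee
where
\be
\label{D}
D[u]=\int\Big(8|\nabla u|^2+(R+6)(\rho-1)+U(\rho)\Big),\qquad U(\rho)=2(\rho-1)^2(\rho+2).
\ee
Equivalently, with $\mathcal E=R+6+|J|^2$,
\be
\label{confvar}
S[u^4g,F]=S[g,F]-\int\Big(\mathcal E\,(\rho-1)+8|\nabla u|^2+U(\rho)-|J|^2(u-u^{-1})^2\Big).
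\ee
The action is therefore stationary in the conformal direction when the trace of Einstein's equation holds,
\be
\label{trace}
R+6+|J|^2=0 .
\ee
For $u=1+f$ the change in the action is then $-4B[f]$ at second order, where $B$ is the quadratic form below. The rotated contour $f\to if$ has no negative mode precisely when
\be
\label{B}
B[f]\equiv\int\Big(2|\nabla f|^2+6f^2-|J|^2f^2\Big)\ge0
\ee
for all compactly supported $f$, and hence for all $f\in H^1(M)$. We call a configuration \emph{admissible} if it obeys \eqref{trace} and \eqref{B}.

For given $F$, these conditions select at most one conformal factor. Indeed, if $g$ is admissible and $u^4g$ also solves the trace equation, then
\be
-8\Delta u+6(u^5-u)-|J|^2(u-u^{-3})=0 .
\ee
Multiply by $f=\max(u-1,0)$ and integrate. Where $u>1$ we have $u^5-u>4f$ and $u-u^{-3}\le4f$, so $B[f]<0$ unless $f=0$. Hence $u\le1$, and an admissible metric is the largest solution of \eqref{trace} in its conformal class. The reduced action is $S$ restricted to admissible configurations.

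Condition \eqref{B} holds automatically if $|J|^2\le6$. It also holds if $J=\nabla\varphi$ with $|\varphi|<\pi/\sqrt2$. In that case $\psi=\cos(\varphi/\sqrt2)$ is positive and obeys $-2\Delta\psi=|J|^2\psi$, so
\be
\label{Bpos}
B[f]=\int\Big(2\psi^2|\nabla(f/\psi)|^2+6f^2\Big).
\ee
By \eqref{vartheta}, every wormhole \eqref{wormhole} is admissible, with $B$ strictly positive.

We also need a condition on the topology.
\begin{itemize}
\item[(T)] If a closed oriented surface embedded in $M$ separates $\Sigma_-$ from $\Sigma_+$, and no union of its components bounds a compact region of $M$, then its Euler characteristic is at most $\chi$.
\end{itemize}
This holds for the wormhole topology $\mathbb R\times\Sigma$ in every genus. There each connected closed surface either bounds a compact region or separates the ends, and two disjoint surfaces of the second kind together bound a compact region. The surface in (T) is thus connected. It projects onto $\Sigma$ with degree $\pm1$, so its genus is at least that of $\Sigma$.

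For spherical boundaries connectedness is enough, so (T) holds whenever $b_1(M)=0$. For torus boundaries it is enough to exclude spherical components, so (T) holds for every irreducible $M$, such as the complement of any non-split two-component link in $S^3$.

\begin{theorem}
Let $M$ satisfy \textup{(T)}. Every admissible configuration on $M$ with flux \eqref{flux} obeys
\be
\label{main}
S[g,F]\ \ge\ S_0(q).
\ee
The wormhole \eqref{wormhole} attains the bound, and any admissible configuration that attains it is isometric to such a wormhole, with the same field strength.
\end{theorem}

The proof occupies Sections~\ref{sec:slicing}--\ref{sec:homogeneous}. It gives an explicit nonnegative remainder, displayed in \eqref{master}.

\subsection{A conformally invariant slicing}
\label{sec:slicing}

In this subsection the configuration need not be admissible. Let $\eta$ minimize $\int|\nabla\eta|^3$ among functions that take two given constant values on $\Sigma_\pm$, the larger one on $\Sigma_+$. It is a weak solution of
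\be
\label{3lap}
\dv\big(|\nabla\eta|\nabla\eta\big)=0 .
\ee
The problem is conformally invariant, so it can be posed on the compact manifold $\overline M$ with a smooth metric equal to $x^2g$ near the boundary. We use the following standard facts \cite{Tolksdorf,Lieberman,PucciSerrin}. The minimizer exists and is unique. Its gradient is H\"older continuous on $\overline M$, and it is smooth wherever that gradient is nonzero. By the strong maximum principle and the Hopf lemma, it lies strictly between its boundary values in $M$, and $d\eta\neq0$ on $\Sigma_\pm$.

Rescale $\eta$ so that the conserved flux of $|\nabla\eta|\nabla\eta$ equals $V$, and shift it so that its boundary values are $\pm L/2$. The number $L$ is a conformal invariant of $g$, and there is a unique $\mu$ with $L(\mu)=L$. Using the corresponding scale factor $a$, define functions $t$, $\rho$ and $u$ on $M$ by
\be
\label{deft}
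\eta=\int_0^t\frac{dt'}{a(t')},\qquad \rho=u^2=|\nabla t|=a|\nabla\eta| .
\ee
Equation \eqref{3lap} becomes $\dv(\rho\nabla t)=H\rho^3$. This says that in the metric $u^4g$ the slices of constant $t$ have unit lapse and mean curvature $H(t)$, exactly as in \eqref{family}. That metric degenerates at the critical points of $\eta$, so we continue to compute with $g$. Testing \eqref{3lap} against functions of $\eta$ gives, for any function $\zeta\ge0$ and large $T$,
\be
\label{coarea}
\int\zeta(t)\,\rho^3=V\int\zeta(t)\,a^2\,dt,\qquad \oint_{t=\pm T}\rho^2=Va(T)^2 .
\ee

Let $M_T=\{|t|\le T\}$, and let $\sigma$ be the traceless part of the extrinsic curvature of the slices. We set $\sigma$ and $\nabla u$ to zero where $\rho=0$. In Appendix~\ref{app:levelsets} we use (T) and the Gauss--Bonnet theorem to show that $u\in H^1_{\rm loc}$ and that, for large $T$,
\be
\label{levelset}
\int_{M_T}\Big(\rho R+8|\nabla u|^2+\rho|\sigma|^2-\tfrac12H^2\rho^3\Big)\le4kVT-2\oint_{\partial M_T}\rho K .
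\ee

The slices $t=\pm T$ differ from the cutoff surfaces in \eqref{Sg} by a boundary Weyl transformation, with factor $e^{\omega}=|\partial_x\eta|_{x=0}$. In Appendix~\ref{app:boundary} we show that $\rho-1$, $|\nabla\rho|$ and $K-2$ are $O(x^2)$, so that $u-1\in H^1(M)$. We also show that, with $\delta=2e^{-T}/\sqrt p$,
\be
\label{anomaly}
S_T\equiv-\int_{M_T}(R+2)-2\oint_{\partial M_T}(K-1)=S_g-\mathcal L+4kV\log\delta+o(1),
\ee
where $\mathcal L$ is the Liouville action
\be
\mathcal L=\sum_\pm\int_{\Sigma_\pm}\big(|\nabla\omega|_\gamma^2+2k\omega\big)\,dA_\gamma .
\ee

The normalization of the flux of $\eta$ says that $\int e^{2\omega}dA_\gamma=V$ on each boundary. This implies $\mathcal L\ge0$. For $k=0$ there is nothing to prove. For $k=-1$, Jensen's inequality gives $\int\omega\,dA_\gamma\le0$. For $k=1$ we use Onofri's inequality on the unit sphere \cite{Onofri},
\be
\frac1{4\pi}\int_{S^2}\big(|\nabla\omega|^2+2\omega\big)\,dA\ \ge\ \log\left(\frac1{4\pi}\int_{S^2}e^{2\omega}\,dA\right).
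\ee

Now insert the identity $-(R+2)=(R+6)(\rho-1)+U(\rho)-\rho R-2\rho^3$ into $S_T$, and apply \eqref{levelset} to the term $-\rho R$:
\begin{align}
S_T\ge{}&\int_{M_T}\Big(8|\nabla u|^2+(R+6)(\rho-1)+U(\rho)+\rho|\sigma|^2\Big)\nonumber\\
&-\int_{M_T}\big(2+\tfrac12H^2\big)\rho^3-4kVT+2\oint_{\partial M_T}\Big(\rho^2+(\rho-1)(K-1-\rho)\Big).
\end{align}
The last product is $O(x^4)$ and drops out as $T\to\infty$. By \eqref{coarea}, the rest of the second line equals $4Va(T)^2-2V\int_{-T}^T(\dot a^2+a^2+k)\,dt$. Comparing with \eqref{G} and \eqref{anomaly}, we conclude that every configuration on $M$ satisfies
\be
\label{gravbound}
S_g-D[u]\ \ge\ V\,G(\mu)+\mathcal L+\int\rho|\sigma|^2 .
\ee

\subsection{The gauge field}
\label{sec:gauge}

Suppose now that the configuration is admissible. Substituting $R+6=-|J|^2$ in $D[u]$ and adding the Maxwell term to \eqref{gravbound} gives
\be
\label{step2}
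S\ \ge\ VG(\mu)+\mathcal L+\int\rho|\sigma|^2+\int\Big(8|\nabla u|^2+U(\rho)+(2-u^2)|J|^2\Big).
\ee
We have to bound the last integral in terms of the flux alone. We have no pointwise control of $u$, and the coefficient $2-u^2$ can be negative. The way around this is to regard $u$ as the radial coordinate of a plane whose angular coordinate is a trial axion.

Choose $\Theta\in[0,\pi/2]$ and let
\be
\label{theta}
\theta=\frac{\Theta}{\Omega(\mu)}\int_{-\infty}^t\frac{dt'}{a(t')^2},\qquad\text{so that}\qquad \int u^2|\nabla\theta|^2=\frac{V\Theta^2}{\Omega(\mu)}
\ee
by \eqref{coarea}. With $u_1=u\cos\theta$ and $u_2=u\sin\theta$, define
\be
\Phi=\begin{cases}\displaystyle\int_0^{u_2}\sqrt{1-y^2}\,dy+\int_{u_1}^1\sqrt{1-y^2}\,dy,&u\le1,\\[2ex] \theta,&u\ge1.\end{cases}
\ee
Because $0\le\theta\le\pi/2$, the two integrals at $u=1$ are $\int_0^\theta\cos^2\theta'\,d\theta'$ and $\int_0^\theta\sin^2\theta'\,d\theta'$, and the $u$-derivative of their sum vanishes there. So $\Phi$ is a $C^1$ function of $(u,\theta)$. It tends to $0$ at $\Sigma_-$ and to $\Theta$ at $\Sigma_+$. Since $\dv J=0$, \eqref{flux} gives
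\be
\label{stokes}
2\sqrt8\int J\cdot\nabla\Phi=8qV\Theta .
\ee

In the region $u\le1$, the Cauchy--Schwarz inequality gives
\begin{align}
8|\nabla u_2|^2+(1-u_2^2)|J|^2&\ge2\sqrt8\,\sqrt{1-u_2^2}\;J\cdot\nabla u_2,\\
8|\nabla u_1|^2+(1-u_1^2)|J|^2&\ge-2\sqrt8\,\sqrt{1-u_1^2}\;J\cdot\nabla u_1 .
\end{align}
The sum of these is
\be
\label{inside}
8|\nabla u|^2+8u^2|\nabla\theta|^2+(2-u^2)|J|^2\ \ge\ 2\sqrt8\,J\cdot\nabla\Phi .
\ee

In the region $u>1$, put $f=(u-u^{-1})/2$, and extend $f$ by zero to a function in $H^1(M)$. In this region $2-u^2=u^{-2}-4f^2$. For the first piece we have
\be
\label{outside}
8u^2|\nabla\theta|^2+u^{-2}|J|^2\ \ge\ 2\sqrt8\,J\cdot\nabla\Phi .
\ee
For the second, $|\nabla f|\le|\nabla u|$ implies
\be
\label{useB}
\int_{u>1}\Big(8|\nabla u|^2+24f^2-4f^2|J|^2\Big)\ \ge\ 4B[f]\ \ge\ 0 .
\ee
This is the only use of \eqref{B} in the proof. The term $24f^2=6(\rho-1)^2/\rho$ is borrowed from $U$, which leaves
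\be
U_*(\rho)\equiv U(\rho)-24f^2=\begin{cases}2(\rho-1)^2(\rho+2),&\rho\le1,\\ 2(\rho-1)^3(\rho+3)/\rho,&\rho\ge1.\end{cases}
\ee
This is positive for $\rho\neq1$.

We integrate \eqref{inside} and \eqref{outside} over their regions, add \eqref{useB}, and use \eqref{theta} and \eqref{stokes}. Then \eqref{step2} becomes
\be
\label{step3}
S\ \ge\ V\,h(\mu,\Theta)+\mathcal L+\int\big(\rho|\sigma|^2+U_*(\rho)\big),\qquad h(\mu,\Theta)=G(\mu)+8q\Theta-\frac{8\Theta^2}{\Omega(\mu)} .
\ee

\subsection{The homogeneous mode}
\label{sec:homogeneous}

The geometry now enters $h$ only through the number $\mu$. It remains to show that for every $\mu$ there is a $\Theta\in[0,\pi/2]$ with $Vh\ge S_0(q)$.

For the sphere and the torus, write $\mu=r^2$ with $r>0$ and take $\Theta=\vartheta(r)/2$. This is allowed because $\vartheta<\pi$. By \eqref{vartheta}, \eqref{S0} and \eqref{derivs},
\be
Vh=S_0(r)+(q-r)\,S_0'(r).
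\ee
For $k\ge0$ we have $S_0''=4V\vartheta'\le0$. A concave function lies below its tangent lines, so $Vh\ge S_0(q)$.

For hyperbolic cross sections, take $\Theta=\vartheta(q)/2$, independently of $\mu$. By \eqref{derivs},
\be
\frac{\partial h}{\partial\mu}=-\frac{2\Omega'}{\Omega^2}\Big(\mu\Omega^2-\vartheta(q)^2\Big).
\ee
The prefactor is positive. The quantity $\mu\Omega^2$ is negative for $\mu<0$, and for $\mu\ge0$ it equals $\vartheta(\sqrt\mu)^2$, which is strictly increasing. Hence $h$ has its minimum at $\mu=q^2$, where $Vh=S_0(q)$.

In all three cases we have obtained
\be
\label{master}
S[g,F]-S_0(q)\ \ge\ \mathcal L+\int\big(\rho|\sigma|^2+U_*(\rho)\big)\ \ge\ 0,
\ee
which proves \eqref{main}.

Suppose that equality holds. Then $\rho\equiv1$ and $\sigma\equiv0$. In particular $t$ is smooth and has no critical points, so $M$ is a product. The slices have unit lapse and are umbilic with mean curvature $H(t)$. It follows that $g=dt^2+a^2\gamma$ for a $t$-independent metric $\gamma$, whose area is $V$ by \eqref{coarea}. Equality in \eqref{inside} at $u=1$ requires $J=\sqrt8\,\nabla\theta$, and the flux then fixes $J=\sqrt2\,q\,a^{-2}\nabla t$. By \eqref{friedmann}, the trace equation reads
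\be
\label{rigid}
\frac{R_\gamma-2k}{a^2}+\frac{2(q^2-\mu)}{a^4}=0 .
\ee
Since $a$ is not constant, $R_\gamma=2k$ and $\mu=q^2$. The configuration is the wormhole \eqref{wormhole}. Together with the evaluation of its action in Section~\ref{sec:action}, this proves the theorem.

\subsection{Quadratic fluctuations}
\label{sec:quadratic}

The only metric perturbation retained in \cite{LS} is a divergence-free shift. On a surface, however, a divergence-free potential $A=\star d\psi$ changes the magnetic field by a multiple of $\Delta\psi$. In a magnetic background it therefore also couples to the scalar perturbations of the metric. The slicing above lets us treat all modes together, without solving any constraint.

For any configuration with $\rho>0$ everywhere, admissible or not, we can insert \eqref{gravbound} in \eqref{rescaled} and complete the square in $J$. With $\Theta$ chosen as in Section~\ref{sec:homogeneous}, this gives
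\be
\label{squares}
S[u^4g,F]-S_0(q)\ \ge\ \mathcal L+\int\Big(\rho|\sigma|^2+\rho^{-1}\big|J-\sqrt8\,\rho\nabla\theta\big|^2\Big).
\ee

Let $(g_s,F_s)$ be a smooth family of configurations with fixed flux and boundary metrics, equal to the wormhole at $s=0$. Expand $S=S_0+s^2S_2+O(s^3)$ and $\mathcal E=sE+O(s^2)$. By \eqref{confvar}, eliminating the conformal mode produces the reduced quadratic action
\be
\label{S2red}
S_2^{\rm red}=\max_{f\in H^1(M)}\left(S_2-2\int Ef-4B[f]\right).
\ee
The maximizer exists and is unique by \eqref{Bpos}. It is the rescaling that restores the trace equation at first order.

At $s=0$ we have $u=1$, and $\eta$ has no critical points on $\overline M$, so the linearization of \eqref{3lap} is a uniformly elliptic, invertible Dirichlet problem. By the implicit function theorem, for small $s$ the function $\eta_s$ has no critical points and depends smoothly on $s$. Write $u_s=1+sf_1+O(s^2)$. The $s^2$ term on the left of \eqref{squares} is the bracket in \eqref{S2red} evaluated at $f=f_1$. Therefore
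\be
S_2^{\rm red}\ge0
\ee
for every perturbation of the metric and the field strength.

If $S_2^{\rm red}=0$, then $f_1$ is the maximizer, so $u_s^4g_s$ obeys the trace equation to first order. By \eqref{squares}, $\sigma$ and $J-\sqrt8\rho\nabla\theta$ also vanish to first order. The argument leading to \eqref{rigid} then shows that $(u_s^4g_s,F_s)$ is, to this order, a wormhole with the same flux. Its cross section is conformal to the fixed boundary metric, and hence isometric to it. The only null directions of the reduced action are therefore diffeomorphisms. These include the familiar zero modes in which the two boundaries are moved by different conformal Killing vectors.

\subsection{Boundary conditions and the choice of branch}
\label{sec:bc}

We have asked only that $F$ be smooth on $\overline M$ and have the given flux. The densitized normal component $\sqrt g\,F^{xi}$ is then $O(x)$, which is the boundary condition adopted in \cite{LS} following \cite{MarolfRoss}. In terms of the axion, we fix the charge conjugate to the constant mode and impose Dirichlet conditions on all other modes, as described in \cite{HHHMW}. Fixing the tangential components of $F$ pointwise only shrinks the set of competitors, so the theorem holds in that case too.

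Condition \eqref{B}, on the other hand, cannot be dropped. On the torus take
\be
g=dr^2+b(r)^2\gamma,\qquad \dot b^2=b^2-\frac{q^2}{b^2}+\frac mb,\qquad J=\frac{\sqrt2\,q}{b^2}\nabla r,
\ee
with $b$ even in $r$ and with minimum $b_0$ given by $b_0^4+mb_0=q^2$. This is a configuration obeying \eqref{trace} for every $m$, and its action is
\be
\frac SV=4b_0^2+2q^2\int\frac{dr}{b^2}-2\int\big(|\dot b|-b\big)^2dr .
\ee
As $m\to+\infty$ we have $mb_0\to q^2$. The first integral stays bounded, since $b^2\dot b^2\ge m(b-b_0)$ implies $\int dr/b^2\le2\pi/\sqrt{mb_0}$. The second receives a contribution of order $m^{2/3}$ from the range $m^{1/3}\le b\le2m^{1/3}$. Hence $S\to-\infty$. Stationarity in the conformal direction is not enough to bound the action, and one must select the branch on which the rotated Gaussian integral has no negative mode.

\section{Action}
\label{sec:action}

For the metric \eqref{family} with $R_\gamma=2k$, one has $a^2R=2k-4a\ddot a-2\dot a^2$ and $K=|H|$. After one integration by parts, \eqref{Sg} becomes $V$ times the limit in \eqref{G}, so $S_g=VG(\mu)$. On the wormhole the Maxwell term is $2q^2V\Omega=2qV\vartheta$. The total is $S_0(q)$, as claimed. We now write out the bound for each topology. Restoring units, $I=lS/2\kappa$ and $q^2=\kappa n^2/(2\alpha V^2l^2)$.

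\subsection{Torus}

Here $\vartheta=\pi/2$, and every admissible configuration obeys
\be
I\ \ge\ \frac{\pi n}{\sqrt{2\alpha\kappa}},
\ee
whatever the moduli of the two boundaries. The right side is twice the half-wormhole action of \cite{LS}. The inequality is strict if the two tori are not conformally equivalent.

\subsection{Sphere}

With $V=4\pi$ and $p=\sqrt{1+4q^2}$,
\be
I\ \ge\ \frac{4\pi l}{\kappa}\left[2q\,\big(\pi-\arctan2q\big)+\log\frac p4-1\right].
\ee
The additive constant depends on the scheme \eqref{Sg}. The first term agrees with \cite{LS}, while the coefficient of the logarithm differs from the one printed there. Our coefficient is the one for which the derivative of the action with respect to the flux is given by the axion displacement, as in \eqref{derivs}.

\subsection{Hyperbolic quotients}

With $V=2\pi|\chi|$,
\be
I\ \ge\ \frac{\pi l|\chi|}{\kappa}\left[4q\arctan2q-\log\frac{1+4q^2}{16}+2\right].
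\ee
The minimum depends on the quotient only through its genus.

The case $q=0$ provides an independent check. Any quasi-Fuchsian hyperbolic manifold with $F=0$ is admissible, and $S$ is four times its renormalized volume, up to a constant. The theorem then says that Fuchsian manifolds minimize the renormalized volume. This is a known result, proved by different methods in \cite{BBB,VargasPallete}.

\section{Discussion}
\label{sec:discussion}

We have shown that AdS$_3$ axion wormholes are the global minima of the reduced Euclidean action at fixed flux, for all throat radii and all boundary genera. Among admissible configurations on manifolds obeying (T), the action cannot be lowered by concentrating the flux, by deforming the throat, or by changing the topology. With this treatment of the conformal mode, the factorization problem in Einstein--Maxwell theory is not removed by a negative mode or by a configuration of lower action in this class.

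The theorem also bears on the imaginary distance bound \cite{MMM,DILY}. Fixing the difference $\Delta\varphi$ between the boundary values of the axion replaces $S$ by $S-2\sqrt2\,qV\Delta\varphi$ and requires a sum over fluxes. For every $k$, $S_0=2\pi qV+O(\log q)$ at large $q$. By \eqref{main}, the new action is bounded below over all admissible configurations and all $q>0$ if $\Delta\varphi<\pi/\sqrt2$. The wormholes themselves make it unbounded if $\Delta\varphi>\pi/\sqrt2$. In our normalization this is the AdS$_3$ threshold found in those works from symmetric solutions. We learn that inhomogeneous admissible configurations do not lower it.

The result has definite limits. It is a statement about the classical action, and its interpretation in the path integral presupposes the rotation of \cite{GHP}. We have not derived that contour, so there is no conflict with the different conclusions reached in \cite{HKMW} for a Lorentzian contour with Dirichlet conditions. We have also not excluded further classical solutions, which could have larger action or violate \eqref{B}. Topologies with several throats in parallel can violate (T) and are then not covered.

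Two extensions seem worth pursuing. A dilaton would be needed for contact with string compactifications, and would require a replacement for the function $\Phi$ of Section~\ref{sec:gauge}. In higher dimensions the slicing has a conformally invariant analogue, but the integrated curvature of the slices is no longer topological, and some other way to control it would be needed.

\appendix

\section{The level set inequality}
\label{app:levelsets}

Here we prove \eqref{levelset}. We first derive a pointwise identity and then regularize \eqref{3lap} to handle critical points, in the spirit of \cite{Stern,AMMO}.

\paragraph{Pointwise identity.}
Let $t$ be any smooth function. Where $\rho=u^2=|\nabla t|$ is positive, set $\nu=\nabla t/\rho$, $K_\nu=\dv\nu$ and $\rho_\nu=\nu\cdot\nabla\rho$, and let $R_h$ be the scalar curvature of the level sets. The Gauss and Raychaudhuri equations give
\be
R=R_h+\tfrac12K_\nu^2-|\sigma|^2+2\dv\big(\nabla_\nu\nu-K_\nu\nu\big).
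\ee
We have $\rho\nabla_\nu\nu=\nabla\rho-\rho_\nu\nu$ and $\rho K_\nu=\Delta t-\rho_\nu$, so
\be
Y\equiv\rho\big(\nabla_\nu\nu-K_\nu\nu\big)=\nabla\rho-(\Delta t)\,\nu,\qquad Y\cdot\nabla\rho=|\nabla\rho|^2-\rho_\nu^2-\rho K_\nu\rho_\nu .
\ee
Multiplying the first equation by $\rho$ and using $8|\nabla u|^2=2|\nabla\rho|^2/\rho$, we obtain
\be
\label{pointwise}
\rho R+8|\nabla u|^2+\rho|\sigma|^2-\frac{P^2}{2\rho}-2\dv Y=\rho R_h,\qquad P\equiv\rho K_\nu+2\rho_\nu=\Delta t+\rho_\nu .
\ee

\paragraph{Regularization.}
Take $T$ so large that $\eta$ has no critical points in $|t|\ge T-1$. For $\epsilon>0$ choose a smooth function $W(w)$ with
\be
W=\frac\epsilon2\ \text{ for }w\le\frac\epsilon4,\qquad W=w\ \text{ for }w\ge\epsilon,\qquad \beta\equiv1-\frac{wW'}{W}\in[0,1].
\ee
One is obtained by mollifying $\log W=\max(\log w,\log\frac\epsilon2)$ as a function of $\log w$. On $M_{T+1}$ solve
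\be
\label{reg}
\dv\big(W(w)\nabla\eta_\epsilon\big)=0,\qquad w=|\nabla\eta_\epsilon|,
\ee
with the boundary values of $\eta$. This is the Euler--Lagrange equation of a strictly convex functional. The eigenvalues of its coefficient matrix are comparable to $\epsilon+w$, with constants independent of $\epsilon$.

For equations with this structure, bounded solutions with smooth Dirichlet data have gradients that are bounded and H\"older continuous up to the boundary, uniformly in $\epsilon$ \cite{Tolksdorf,Lieberman}. Each $\eta_\epsilon$ is therefore smooth, by Schauder theory. By compactness and the uniqueness of $\eta$, we have $\eta_\epsilon\to\eta$ in $C^1(M_{T+1})$. The convergence is smooth on compact subsets of $\{\nabla\eta\neq0\}$, where the equation is uniformly elliptic.

Until the last step, let $t$, $\rho$, $u$ and $M_T$ be defined from $\eta_\epsilon$ by \eqref{deft}, with the same function $a$. We have
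\be
\Delta t=a\Delta\eta_\epsilon+\tfrac12H\rho^2,\qquad \Delta\eta_\epsilon=-(1-\beta)\,w_\nu,\qquad a\,w_\nu=\rho_\nu-\tfrac12H\rho^2,
\ee
and hence $P=\beta\rho_\nu+(1-\beta/2)H\rho^2$. Where $w\ge\epsilon$, this gives $P^2/2\rho=\frac12H^2\rho^3$. Where $0<w<\epsilon$, it gives $P^2/2\rho\le\rho_\nu^2/\rho+H^2\rho^3$, so
\be
\label{smallgrad}
8|\nabla u|^2-\frac{P^2}{2\rho}\ \ge\ -H^2\rho^3\ \ge\ -C\epsilon^3
\ee
with $C$ independent of $\epsilon$.

\paragraph{Critical levels.}
Near its critical points $\eta_\epsilon$ is harmonic, so there $Y=\nabla\rho-\frac12H\rho\nabla t$. The first term is bounded and the second is Lipschitz. For $\rho_c=(\rho^2+c^2)^{1/2}$, Bochner's formula gives
\be
\rho_c\Delta\rho_c=|\nabla^2t|^2-|\nabla\rho_c|^2+\nabla t\cdot\nabla\Delta t+R_{ab}\nabla^at\,\nabla^bt\ \ge\ -C_\epsilon\,\rho .
\ee
Letting $c\to0$ shows that $\Delta\rho\ge-C_\epsilon$ as a distribution. Thus $\dv Y$ is a finite measure on $M_T$, bounded below by a constant multiple of the volume measure.

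Let $\mathcal N\subset M_T$ be the union of the level sets that contain a critical point. It is closed and has zero volume: the critical set is null by unique continuation for harmonic functions, and the rest of $\mathcal N$ is null by Sard's theorem and the coarea formula. The measure $\dv Y$ is therefore nonnegative on $\mathcal N$. Since $Y$ is smooth near $\partial M_T$, where its outward component is $-\rho K$,
\be
\label{divY}
\int_{M_T\setminus\mathcal N}\dv Y\ \le\ -\oint_{\partial M_T}\rho K .
\ee

\paragraph{Regular levels.}
Each regular level set separates $\Sigma_-$ from $\Sigma_+$. No union of its components bounds a compact region, since by the maximum principle $\eta_\epsilon$ would be constant there. Condition (T) and the Gauss--Bonnet theorem give $\oint R_h\le4\pi\chi=2kV$ on such a level set. By \eqref{smallgrad}, the left side of \eqref{pointwise} is bounded below by an integrable function, so the coarea formula applies and gives
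\be
\int_{M_T\setminus\mathcal N}\rho R_h\le4kVT .
\ee
Combining this with \eqref{pointwise}, \eqref{smallgrad} and \eqref{divY}, we find
\be
\int_{M_T}\Big(\rho R-\tfrac12H^2\rho^3\Big)+\int_{M_T\cap\{w\ge\epsilon\}}\Big(8|\nabla u|^2+\rho|\sigma|^2\Big)\le4kVT-2\oint_{\partial M_T}\rho K+O(\epsilon^3).
\ee

Now let $\epsilon\to0$. The first integral and the boundary term converge. The second integrand is nonnegative and converges pointwise on $\{\nabla\eta\ne0\}$, so Fatou's lemma yields \eqref{levelset}. The limiting function $u$ is continuous, and it is smooth with finite Dirichlet integral on $M_T\cap\{u>0\}$. The functions $\max(u-c,0)$ are thus bounded in $H^1(M_T)$ as $c\to0$. It follows that $u\in H^1(M_T)$, with $\nabla u=0$ almost everywhere on $\{u=0\}$.

\section{Boundary expansions}
\label{app:boundary}

Here we prove \eqref{anomaly}. It is the usual Weyl anomaly, but we need it off shell. Near either boundary, write the area element of $\gamma_x$ as $(1+vx^2+O(x^3))\,dA_\gamma$. The metric \eqref{FG} has $R=-6+(2k+4v)x^2+O(x^3)$, so
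\be
\label{bulkexp}
-(R+2)\,d\mathrm{vol}_g=\left(\frac4{x^3}-\frac{2k}{x}+O(1)\right)dx\,dA_\gamma .
\ee

The function $\eta$ is smooth up to $x=0$ and constant there, and $\partial_x\gamma_x=0$ at $x=0$. Evaluating \eqref{3lap} at $x=0$ in the metric $x^2g$ therefore gives $\partial_x^2\eta=0$, so $L/2-|\eta|=e^\omega x+O(x^3)$. On the other hand, in terms of $\hat x=2e^{-|t|}/\sqrt p$, equation \eqref{deft} gives $L/2-|\eta|=\hat x+O(\hat x^3)$. Hence
\be
\hat x=e^{\omega}x\,\big(1+O(x^2)\big),\qquad \rho=|\nabla\log\hat x|=1+\rho_2x^2+O(x^3)
\ee
for some function $\rho_2$ on the boundary. These expansions may be differentiated.

Let $\rho_n$ be the derivative of $\rho$ along the outward normal to the slices. Then
\be
\Delta|t|=2-(2v+\Delta_\gamma\omega)\,x^2+O(x^3),\qquad \rho_n=-2\rho_2x^2+O(x^3),
\ee
and $\rho_2$ cancels in the mean curvature:
\be
K=\frac{\Delta|t|-\rho_n}{\rho}=2-(2v+\Delta_\gamma\omega)\,x^2+O(x^3).
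\ee

The surface $\hat x=\delta$ is a graph $x=X$ over the boundary, with $X=\delta e^{-\omega}(1+O(\delta^2))$. Its area element is $dA=\big(X^{-2}+v+\frac12|\nabla\omega|_\gamma^2+O(\delta)\big)dA_\gamma$. Therefore
\be
-2\oint_{\partial M_T}(K-1)=\sum_\pm\int_{\Sigma_\pm}\Big(-\frac{2}{X^2}+2v-|\nabla\omega|_\gamma^2\Big)dA_\gamma+O(\delta).
\ee
By \eqref{bulkexp}, with a constant $C_0$ that does not depend on the cutoff surface,
\be
-\int_{M_T}(R+2)=C_0+\sum_\pm\int_{\Sigma_\pm}\Big(\frac{2}{X^2}+2k\log X\Big)dA_\gamma+O(\delta).
\ee
The sum of the last two equations is
\be
S_T=C_0+2\sum_\pm\int_{\Sigma_\pm}v\,dA_\gamma-\mathcal L+4kV\log\delta+O(\delta).
\ee
The same computation with $X=\delta$ and $\omega=0$ shows that the limit \eqref{Sg} exists and equals the first two terms. This proves \eqref{anomaly}.

\end{document}
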